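# The cut in the core of a pinned superfluid vortex: nonlinear solution, energy minimum and maximal force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a vortex held at a point in a uniform flow of a two-dimensional Gross–Pitaevskii superfluid. Klein, Aleiner and Agam found, numerically and with logarithmic accuracy, that its zero opens into a cut. For slow flows we construct this state as a solution of the full nonlinear problem in the plane. We obtain its dipole moment with power-law accuracy and the singularity at the pin exactly, and prove that it minimizes the energy among fields with the same point vorticity. We then drop the assumption that the force is small. Every nonzero force makes the core non-analytic, and no core can sustain a force above $(\pi/\sqrt3)\mu^{3/2}$, where $\mu$ is the chemical potential. As a result, a point-pinned vortex has no steady state in a subsonic flow faster than $0.31$ times the speed of sound.

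## 1. Introduction

A quantized vortex stays at rest in a moving superfluid only if something holds it against the Magnus force. In a weakly interacting condensate the core contains many particles, and its response to this force is a well-posed question for the Gross–Pitaevskii equation (GPE).

Thouless and Anglin [2] showed that the linear response diverges logarithmically as the pin shrinks to a point. Klein, Aleiner and Agam [1] identified the nonlinear effect that cuts off the divergence. In Popov's description, where the vortex position is a constraint, their numerical solution vanishes on a short segment. Matching a harmonic function to the Bogolyubov equations, they obtained a dipole moment proportional to $v\ln(1/v)$, where $v$ is the flow velocity.

This law has been applied to vortex transport [3] and to vortex lattices [4], and its multipole field has been looked for in simulations [5]; see also [6] on singular vortex–antivortex configurations. It remains a small-force result of logarithmic accuracy. We know of no proof that the nonlinear solution exists, no principle that selects it among other weak solutions, and no bound on the force that it can carry. Depinning from obstacles of finite size, a different problem, has been studied numerically and hydrodynamically [7].

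This paper addresses these three questions. Section 2 states the results and Sec. 3 defines weak solutions. Section 4 constructs the cut, Sec. 5 proves that it minimizes the energy, and Sec. 6 treats arbitrary forces. Section 7 lists open problems, and the Appendix contains the linear theory.

## 2. Qualitative picture and summary of results

We use the units of [1], in which the healing length, the bulk density and the speed of sound equal one. The energy and the stationary GPE are

$$
E=\int e\,d^2r,\quad e=\tfrac12|\nabla\Psi|^2+\tfrac12(|\Psi|^2-\mu)^2,\qquad \Delta\Psi=2(|\Psi|^2-\mu)\Psi. \tag{1}
$$

We write $n=\rho^2=|\Psi|^2$ and use polar coordinates $(r,\phi)$. The flow at infinity is $\vec v=(0,-v)$ with $v>0$, and $\mu=1+v^2/2$. At $v=0$ the vortex is $V=f(r)e^{i\phi}$. Its profile satisfies $f=\alpha r+O(r^3)$ with $\alpha\approx0.82$, and $f=1-1/(4r^2)+O(r^{-4})$ at infinity.

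The flow pushes the core away from the pin, and a cut joins the two. On the scale of the cut, the problem is that of a thin airfoil. The free end obeys a Kutta condition, while the pinned end has a square-root singularity that transmits the whole force.

**Theorem 1.** *For every sufficiently small $v$ there is a weak solution $\Psi_v$ in the plane, with a unit vortex pinned at the origin in the flow $\vec v$, which has the following properties.*

*(a) It vanishes exactly on the segment $-2\ell\le x\le0$, $y=0$, where $\ell=v/\alpha^2+O(v^2)$, and solves the GPE elsewhere.*

*(b) Near the pin, with no corrections in $v$,*

$$
n=4v(r+x)+o(r). \tag{2}
$$

*(c) On every fixed annulus about the pin, its phase is $\phi-vy-d(r)\sin\phi/r+O(v^2\ln^2v)$, where*

$$
d(r)=\frac{v}{\alpha^2}\left(\ln\frac{2\alpha^2}{v}+1\right)+v\,k(r),\qquad k(r)=\ln r+\kappa+O(r^{-2/3})\quad(r\to\infty). \tag{3}
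$$

*The function $k$ and the number $\kappa$ are independent of $v$ and are fixed by the linear problem (16).*

The leading cut length and the two logarithms in (3) agree with [1]. There the dipole moment has a relative error of order $1/\ln(1/v)$. Here it is of order $v\ln(1/v)$.

In [1] the cut appears as a saddle point. We show that, at fixed vorticity, it is a minimum. Let $B_R$ be the disc of radius $R$ about the pin. A *trial field* is a bounded, finite-energy field $\tilde\Psi=\tilde\rho\,e^{i(\phi+\tilde\vartheta)}$, where $\tilde\rho\ge0$ and $\tilde\vartheta$ are real, single-valued and locally Lipschitz on $\overline{B_R}\setminus\{0\}$. Neither its symmetry nor the shape of its zero set is restricted.

**Theorem 2.** *For every $R$ there is $c_R>0$ such that, for all small $v$, every trial field equal to $\Psi_v$ on $\partial B_R$ satisfies*

$$
E_{B_R}[\tilde\Psi]-E_{B_R}[\Psi_v]\ge c_R\int_{B_R}|\tilde\Psi-\Psi_v|^2 .
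$$

*The infimum of the left-hand side is zero. Hence every minimizing sequence converges to the cut solution.*

The last result involves no small parameter and no assumption on the shape of the core. Let $\bar n(r)$ be the angular average of the density.

**Theorem 3.** *Let a weak solution with any $\mu>0$ exert a force of magnitude $F$ on the pin, and let $\cosh^2r_0=3/2$, $r_0>0$. Then*

$$
\frac{F}{\pi\mu r}\sin^2\!\big(\sqrt{2\mu}\,r\big)\ \le\ \bar n(r)\ \le\ n_*(r)\equiv\mu\left[1-\frac{3}{2\cosh^2(\sqrt\mu\,r+r_0)}\right], \tag{4}
$$

*the lower bound for $r<\pi/\sqrt{2\mu}$ and the upper bound for all $r$. Consequently*

$$
F\le\frac{\pi}{\sqrt3}\,\mu^{3/2}. \tag{5}
$$

*A steady vortex of winding number $N\ne0$ in a subsonic flow must have $|N|v<0.31$. The constant $\pi/\sqrt3\approx1.81$ in (5) cannot be lowered below $4/3$.*

Thus any nonzero force makes the mean density vanish linearly at the pin. In a smooth core it vanishes quadratically.

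## 3. Weak form of Popov's equations

### 3.1. Definition

A pinned vortex allows two kinds of variation. One can multiply $\Psi$ by the exponential of a complex test function, or deform the plane away from the pin. Stationarity of $E$ under these variations gives

$$
\nabla\cdot(\Psi^*\nabla\Psi)=|\nabla\Psi|^2+2(n-\mu)n\quad\text{in }\mathbb R^2, \tag{6}
$$

$$
\partial_jT_{ij}=0\quad\text{in }\mathbb R^2\setminus\{0\},\qquad T_{ij}=\operatorname{Re}(\partial_i\Psi^*\partial_j\Psi)-e\,\delta_{ij}. \tag{7}
$$

The imaginary part of (6) is mass conservation, and its real part is Bernoulli's equation multiplied by $n$. Equation (7) says that no force acts except at the pin.

A *weak solution* is a bounded $\Psi\in H^1_{\rm loc}$ that satisfies (6) and (7) as distributions and obeys the *pinning condition*: on almost every circle about the origin, $\Psi$ has either a zero or a nonzero winding number. The force on the pin is

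$$
F_i=-\oint T_{ij}\hat r_j\,dl .
$$

By (7) it has the same value on almost every such circle.

### 3.2. The Magnus force

We say that a solution is *in the flow* $\vec v$ if $\mu=1+v^2/2$ and, outside some disc, $\Psi=\rho e^{i\theta}\neq0$ with $\rho-1$, $\nabla\rho$ and $\vec u=\nabla\theta-\vec v$ in $L^3$. There,

$$
T_{ij}=\text{const}+v_i\,n\,\partial_j\theta+u_iv_j-\delta_{ij}\,\vec v\cdot\vec u+O\big(|\vec u|^2+(\rho-1)^2+|\nabla\rho|^2\big).
$$

Averaged over $R<r<2R$, the flux of the remainder is $O(R^{-1/3})$ by Hölder's inequality. The mass flux vanishes by (6). The two terms containing $\vec u$ give $v$ times the circulation. Therefore, exactly,

$$
\vec F=(-2\pi Nv,\,0). \tag{8}
$$

## 4. Construction of the cut solution

We call a function *symmetric* if $w(x,-y)=w^*(x,y)$. All complex fields in this section are symmetric. We centre the unperturbed vortex at the origin and find the position $(X,0)$ of the pin.

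### 4.1. The Bogolyubov operator

Let

$$
Lw=-\tfrac12\Delta w+(2f^2-1)w+V^2w^*,\qquad (h,w)=\operatorname{Re}\int h^*w .
$$

Outside the core we write $w=V(a+ib)$ with $a,b$ real. Then

$$
V^*Lw=f^2\Big[-\tfrac12\Delta a-\tfrac{f'}f\partial_ra+\nabla\phi\cdot\nabla b+2f^2a\Big]-\tfrac i2\nabla\cdot\big(f^2\nabla b+2f^2a\nabla\phi\big). \tag{9}
$$

We use two Banach spaces of symmetric functions, with their natural norms.

- $\mathcal X$ consists of $w\in W^{2,3}_{\rm loc}$ with $w(0)=0$ such that $a\in W^{2,3}$ and $\nabla b\in W^{1,3}$ on $r>1$.
- $\mathcal Y$ consists of $h\in L^3$ such that $\operatorname{Im}(V^*h)$ is the divergence of an $L^3$ field on $r>3$.

The exponent 3 admits velocity corrections of order $1/r$, which compressibility produces at order $v^2$.

**Lemma.** *For all $w\in\mathcal X$, $(Lw,\partial_xV)=0$. If $h_0\in\mathcal Y$ has compact support and $(h_0,\partial_xV)\ne0$, then $(w,q)\mapsto Lw+qh_0$ is an isomorphism from $\mathcal X\times\mathbb R$ onto $\mathcal Y$.*

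The proof is in the Appendix.

### 4.2. The nonlinear equation with a prescribed source

Let $\nu$ be a probability measure on a short interval of the $x$-axis about the origin. Put $S_\nu(z)=\int\ln|z-x'|\,d\nu(x')$, where $z=x+iy$. We first solve

$$
-\tfrac12\Delta\Psi+(|\Psi|^2-\mu)\Psi+\pi q\nu=0 \tag{10}
$$

for $\Psi$ and the real number $q$.

Take smooth radial cutoffs $\eta$ and $\zeta$, with $\eta=1$ for $r\le1$, $\eta=0$ for $r\ge2$, $\zeta=0$ for $r\le2$ and $\zeta=1$ for $r\ge3$. Set

$$
\Psi=\Psi_{\rm reg}+q\eta S_\nu,\qquad \Psi_{\rm reg}=e^{-ivy}\Big[V+w+\zeta V\big(e^{w/V}-1-w/V\big)\Big].
$$

The measure then cancels in (10). Let $\mathcal F$ be the left side of (10) multiplied by $\exp[ivy+\zeta(w/V)^*]$. It depends on $\nu$ only through $\eta S_\nu\in L^9$ and $2\nabla\eta\cdot\nabla S_\nu+S_\nu\Delta\eta\in L^3$. We treat these two functions as parameters. Both are norm-continuous under weak convergence of $\nu$.

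For $r>3$, with $\rho=fe^a$ and $\Theta=\phi+b$,

$$
V^*\mathcal F=-\tfrac12\rho\Delta\rho+\rho^2\big(\tfrac12|\nabla\Theta|^2-v\,\partial_y\Theta+\rho^2-1\big)-\tfrac i2\nabla\cdot\big[\rho^2\nabla\Theta+(\rho^2-1)\vec v\,\big].
$$

Since $W^{1,3}$ is a Banach algebra, $\mathcal F$ is a smooth $\mathcal Y$-valued function of $w,q,v$ and the parameters. It vanishes at $w=q=v=0$ for every $\nu$. Its linearization there is

$$
Lw+qh_\nu+iv\,\partial_yV,\qquad h_\nu=L(\eta S_\nu)+\pi\nu .
$$

Because $L\partial_xV=0$,

$$
(h_\nu,\partial_xV)=\pi\!\int\! f'(|x|)\,d\nu,\qquad (-i\partial_yV,\partial_xV)=\int\frac{ff'}{r}\,d^2r=\pi .
$$

The Lemma and the implicit function theorem, applied at $\nu=\delta_0$, give a solution of (10) that is continuous in $\nu$. Uniformly in $\nu$,

$$
w=vw_\nu+O(v^2),\qquad q=vq_\nu+O(v^2),\qquad Lw_\nu+q_\nu h_\nu=-i\partial_yV, \tag{11}
$$

where $w_\nu$ is bounded in $\mathcal X$ and $1/q_\nu=\int f'(|x|)\,d\nu$.

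For $r<1$ we have $\Delta\Psi_{\rm reg}=2(|\Psi|^2-\mu)\Psi$, and $\Psi-V=O(v)$ in $L^{18}$. Interior estimates give

$$
\Psi_{\rm reg}-V=O(v)\quad\text{in }W^{2,6}\subset C^{1,2/3}\ \text{ on } r<\tfrac12. \tag{12}
$$

Let $g(x)=\Psi_{\rm reg}(x,0)$. This function is real and $g(0)=0$. For $|x|\le2\sqrt v$ it satisfies $g'=\alpha+O(v)$.

### 4.3. Solution at small distances

We now choose $\nu$ so that $\Psi$ vanishes on its support $[c-\ell,c+\ell]$. For $|t|\le1$ put $\gamma(t)=g'(c+\ell t)$ and

$$
\sigma(c+\ell t)=\frac{\tau(t)}\pi\sqrt{\frac{1+t}{1-t}},\qquad \tau(t)=\gamma(t)+\frac1\pi\int_{-1}^1\sqrt{\frac{1-t'}{1+t'}}\;\frac{\gamma(t')-\gamma(t)}{t-t'}\,dt'. \tag{13}
$$

This is the classical solution [10], bounded at the left end, of the airfoil equation

$$
g'(x)+\mathrm{P.V.}\!\int\frac{\sigma(x')\,dx'}{x-x'}=0,\qquad |x-c|<\ell.
$$

The map $\gamma\mapsto\tau$ is bounded from $C^{3/5}$ to $C^0$, and $\tau$ is Hölder continuous.

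Consider the compact convex set of triples $(c,\ell,\nu)$ with

$$
|c|\le\sqrt v,\qquad \tfrac12\le\alpha^2\ell/v\le2,\qquad \operatorname{supp}\nu\subset[-2\sqrt v,2\sqrt v].
$$

On this set, (11) and (12) give

$$
q=v/\alpha+O(v^2),\qquad \tau=\alpha+O(v),\qquad M\equiv\ell^{-1}\!\int\sigma\,dx=\alpha+O(v),
$$

$$
g_0\equiv\frac1\pi\int_0^\pi g(c+\ell\cos s)\,ds=\alpha c+O\big(v(|c|+\ell)\big).
$$

Define a new triple by

$$
\nu'=\frac{\sigma\,dx}{\ell M},\qquad \ell'=\frac qM,\qquad c'=c-\frac{g_0+q\ln(\ell/2)}{\alpha}.
$$

By these estimates the map takes the set into itself for small $v$. It is continuous: $g'$ depends continuously on $\nu$ in $C^0$ and is bounded in $C^{2/3}$, so $\gamma$ is continuous in $C^{3/5}$. The Schauder–Tychonoff theorem gives a fixed point.

At the fixed point $q\nu=\sigma\,dx$, so $\Psi$ is constant on the segment. The average of $\ln|c+\ell\cos s-x'|$ over $s$ equals $\ln(\ell/2)$ for every $x'$ on the segment. The constant is therefore $g_0+q\ln(\ell/2)$, which is zero because $c'=c$. The same equations give

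$$
\ell=\frac v{\alpha^2}+O(v^2),\qquad X\equiv c+\ell=\frac v{\alpha^2}\Big(\ln\frac{2\alpha^2}v+1\Big)+O(v^2|\ln v|). \tag{14}
$$

### 4.4. The zero set and the force balance

Fix a small $r_1$ independent of $v$. For $r\ge r_1$ we have $|\Psi|=f+O(v)>0$. For $r<r_1$, the function $\operatorname{Im}\Psi=\operatorname{Im}\Psi_{\rm reg}$ is odd in $y$, and its $y$-derivative exceeds $\alpha/2$ by (12). Zeros can therefore lie only on the axis.

Let $p(x)=\Psi(x,0)$. For $X<x<r_1$, both terms of $p'=g'+\int\sigma\,dx'/(x-x')$ are positive, so $p>0$.

At the free end $x_0=c-\ell$, the density $\sigma$ extended by zero is Hölder continuous. Hence $p'$ is continuous there and $p'(x_0)=0$. For $x=x_0-s>-r_1$ with $s>0$, using $\tau\ge\alpha/2$,

$$
p'(x)=g'(x)-g'(x_0)+\int\sigma(x')\Big[\frac1{x'-x_0}-\frac1{x'-x}\Big]dx'\ \ge\ -Cs^{2/3}+\frac\alpha2\sqrt{\frac s{s+2\ell}} .
$$

This is positive if $r_1$ is small, so $p<0$ to the left of the cut. This proves (a). The pinning condition follows, since a circle about the pin either meets the cut or encloses it and has winding number one.

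Away from the pin, $\nabla\Psi$ is continuous up to the axis from each side. At the pin, taken for the moment as the origin, the endpoint formula for Cauchy integrals [10] gives

$$
\Psi=K\sqrt r\cos(\phi/2)+o(\sqrt r),\qquad K=2\tau(1)\sqrt{2\ell},\qquad|\phi|<\pi, \tag{15}
$$

with a remainder $o(r^{-1/2})$ in the gradient.

The field $\Psi^*\nabla\Psi$ is thus bounded and has no jump across the cut, so (6) holds. For (7) we need $T_{yy}$ and $T_{xy}$ to have no jump. The first is even in $y$. The second vanishes on the cut because $\partial_x\Psi=0$ there.

Hence $\Psi$ is a weak solution, and it is in the flow $\vec v$ because $w\in\mathcal X$. On a small circle, (15) gives $T_{xj}\hat r_j=K^2/(8r)+o(1/r)$, so $F_x=-\pi K^2/4$. Comparison with (8) yields $K^2=8v$, which is (2).

### 4.5. Large distances and the dipole moment

Let the subscript $0$ refer to $\nu=\delta_0$, and put $W=w_0+\alpha^{-1}\eta\ln r$. By (11),

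$$
LW=-i\partial_yV\quad(r>0),\qquad W-\alpha^{-1}\eta\ln r\in\mathcal X. \tag{16}
$$

The Lemma shows that these conditions determine $W$.

Since $\nabla\ln r\in L^{3/2}_{\rm loc}$, we have $q_\nu h_\nu-q_0h_0=O(X)$ in $L^{3/2}$. Solve Poisson's equation with this source in $r<3$ and cut the solution off. The result is $O(X)$ in $W^{2,3/2}\subset W^{1,3}$, and removing it from the equation for $w_\nu-w_0$ leaves a source that is $O(X)$ in $\mathcal Y$. Restoring the condition $w(0)=0$ requires an $O(X)$ multiple of $\partial_xV$. The Lemma then gives $w_\nu-w_0=O(X)$ locally uniformly.

Now move the origin to the pin and call the solution $\Psi_v$. On every fixed annulus,

$$
e^{ivy}\Psi_v=V+X\,\partial_xV+vW+O(v^2\ln^2v). \tag{17}
$$

By uniqueness and the rotational covariance of $L$, we have $W=V[a_1(r)\cos\phi+ib_1(r)\sin\phi]$. Let $\Delta_1=\partial_r^2+r^{-1}\partial_r-r^{-2}$. Equations (9) and (16) become

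$$
-\tfrac12\Delta_1a_1-\frac{f'}fa_1'+2f^2a_1=\frac1r-\frac{b_1}{r^2},\qquad \Delta_1(fb_1)=b_1\Delta f+2f'+\frac{2fa_1}{r^2}.
$$

Membership in $\mathcal X$ implies $a_1\to0$ and $b_1=O(r^{1/3})$. The maximum principle applied to the first equation gives $a_1=1/(2r)+O(r^{-5/3})$. The second then reads $\Delta_1(fb_1)=2r^{-3}+O(r^{-11/3})$. The homogeneous solution $r$ is excluded, so

$$
k(r)\equiv-rb_1(r)=\ln r+\kappa+O(r^{-2/3}).
$$

The phase of (17) gives $d=X+vk$. With (14), this completes the proof of Theorem 1. ∎

## 5. The cut as the minimum of the energy

In the density–phase description the phase is not reduced modulo $2\pi$, so the field takes values in a cone of infinite opening angle. The argument below is suggested by the convexity of the Dirichlet energy for maps into nonpositively curved spaces [11]. Related extremal problems for monotone planar maps are studied in [12].

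### 5.1. An energy inequality

Off the cut write $\Psi\equiv\Psi_v=\rho e^{i\theta}$, where $\theta=\phi+\vartheta$ and $\vartheta$ is single-valued. Given a trial field, let $\chi=\tilde\vartheta-\vartheta$. We may take $\chi=0$ on $\partial B_R$.

On the two faces of the cut, $\Psi=|y|(\pi\sigma\pm i\beta)+o(y)$, where $\sigma>0$ and $\beta=\partial_y\operatorname{Im}\Psi>0$. So $\theta=\pm\theta_+$ with $0<\theta_+<\pi/2$, while $\phi=\pm\pi$. Since $\tilde\vartheta$ is continuous,

$$
|\chi_+-\chi_-|=2\pi-2\theta_+\ge\pi. \tag{18}
$$

Let $\hat\chi$ be $\chi$ truncated to $[-\pi,\pi]$, and define

$$
\Phi=\tilde\rho\,e^{i(\theta+\hat\chi)}-\Psi,\qquad G=|\nabla\tilde\Psi|^2-|\nabla\Psi|^2-2\operatorname{Re}\nabla\Psi^*\!\cdot\nabla\Phi .
$$

Then $|\Psi+\Phi|=\tilde\rho$ and $|\Phi|\ge|\tilde\Psi-\Psi|$. Where $|\chi|<\pi$ we have $G=|\nabla\Phi|^2$. Elsewhere $\Phi=-(\rho+\tilde\rho)e^{i\theta}$, and

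$$
G=|\nabla(\rho+\tilde\rho)|^2+\tilde\rho^2|\nabla(\theta+\chi)|^2+(\rho^2+2\rho\tilde\rho)|\nabla\theta|^2 .
$$

In both cases $G\ge\big|\nabla|\Phi|\big|^2$ almost everywhere.

Off the cut, the GPE gives the identity

$$
e(\tilde\Psi)-e(\Psi)=\nabla\cdot\operatorname{Re}(\Phi\nabla\Psi^*)+\tfrac12G+(\rho^2-\mu)|\Phi|^2+\tfrac12(\tilde\rho^2-\rho^2)^2 .
$$

Integrate it outside a shrinking neighbourhood of the cut. The two ends contribute nothing, because $\Phi$ is bounded and $\nabla\Psi=O(r^{-1/2})$. The faces contribute

$$
-\int_{\rm cut}|\partial_y\Psi|\,\tilde\rho\,(\cos\hat\chi_++\cos\hat\chi_-)\,dx .
$$

This is nonnegative, since (18) implies $|\hat\chi_+|+|\hat\chi_-|\ge\pi$. Therefore

$$
E_{B_R}[\tilde\Psi]-E_{B_R}[\Psi]\ge\int_{B_R}\Big[\tfrac12G+(\rho^2-\mu)|\Phi|^2+\tfrac12(\tilde\rho^2-\rho^2)^2\Big]. \tag{19}
$$

Moreover $|\Phi|=\tilde\rho$ on both faces, so $|\Phi|\in H^1_0(B_R)$.

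### 5.2. Proof of Theorem 2

We use two known properties of $V$.

**(M)** $V$ minimizes the energy with $\mu=1$ in every disc, for its own boundary values [8]. It is the only minimizer: any other, extended by $V$, would minimize in a larger disc, and so would be analytic and equal to $V$.

**(N)** Let $\mathcal H$ be the space on which $\int[|\nabla w|^2+(1-f^2)|w|^2+(\operatorname{Re}V^*w)^2]$ is finite. The form

$$
Q(w)=\int\big[\tfrac12|\nabla w|^2+(f^2-1)|w|^2+2(\operatorname{Re}V^*w)^2\big]
$$

is nonnegative on $\mathcal H$ and vanishes only on real combinations of $\partial_xV$ and $\partial_yV$ [9].

We prove the inequality with the larger quantity $|\Phi|$ in place of $|\tilde\Psi-\Psi_v|$. If it fails, there are $v_j\to0$ and trial fields whose excess energy is below $\varepsilon_j^2/j$, where $\varepsilon_j=\|\Phi_j\|_{L^2}>0$.

By (13), $q\eta S_\nu\to0$ uniformly and in $H^1$. Hence $\Psi_{v_j}\to V$ on $B_R$ in both senses. The quartic term in the energy bounds $\tilde\Psi_j$ in $H^1$, and (M) then gives $\tilde\Psi_j\to V$ strongly in $H^1$.

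Along a subsequence, this convergence is locally uniform on $0<r\le R$ for almost every ray. Since $\chi_j=0$ on $\partial B_R$, it follows that $\chi_j\to0$ and $\Phi_j\to0$ almost everywhere. The $\Phi_j$ are bounded in $L^4$, so $\varepsilon_j\to0$.

By (19), $\int G_j\le C\varepsilon_j^2$. A subsequence of $|\Phi_j|/\varepsilon_j$ therefore converges in $L^2$ to a function of norm one. Consider

$$
\omega_j=\frac{\Phi_j}{\varepsilon_j}\,\min\big\{1,\ (2-2|\Phi_j|/\rho_j)_+\big\}.
$$

This vanishes where $|\chi_j|\ge\pi$, so it is bounded in $H^1$ away from the origin. On each fixed annulus it equals $\Phi_j/\varepsilon_j$ outside a set of vanishing measure.

A subsequential limit $\omega$ thus satisfies $\|\omega\|_{L^2}=1$ and $\int|\nabla\omega|^2\le\liminf\varepsilon_j^{-2}\int G_j$. A point is removable for $H^1$, so $\omega\in H_0^1(B_R)$. Divide (19) by $\varepsilon_j^2$ and apply Fatou's lemma to the last term. The result is $Q(\omega)\le0$. This contradicts (N), because $\omega$ is nonzero and has compact support.

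It remains to see that the infimum is zero. Replace $\rho$ by $(\rho-\epsilon\eta_1)_+$, where $\eta_1$ is a cutoff supported in $B_R$ and equal to one near the cut. The new amplitude vanishes on a neighbourhood of the cut, where $\vartheta$ can be interpolated freely. These trial fields converge to $\Psi_v$ in $H^1$ as $\epsilon\to0$. ∎

## 6. Vortex under an arbitrary force

We now prove Theorem 3 by an inequality for circular means, in the manner of Carleman. Angular averages are denoted by $\langle\cdot\rangle$.

### 6.1. An inequality for the mean density

Averaging the real part of (6) gives

$$
r\bar n'(r)=\int_0^r\big[2\langle|\nabla\Psi|^2\rangle+4\langle n(n-\mu)\rangle\big]\,s\,ds. \tag{20}
$$

By the pinning condition, both $\operatorname{Re}\Psi$ and $\operatorname{Im}\Psi$ vanish somewhere on almost every circle. Wirtinger's inequality on an interval of length $2\pi$ gives

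$$
\langle|\partial_\phi\Psi|^2\rangle\ge\bar n/4 .
$$

The Cauchy–Schwarz inequality gives $\bar n'^2\le4\bar n\langle|\partial_r\Psi|^2\rangle$ and $\langle n^2\rangle\ge\bar n^2$. Insert these three bounds in the derivative of (20). For $H=\sqrt{r\bar n}$ the result is

$$
H''\ge2(\bar n-\mu)H\qquad\text{wherever }H>0. \tag{21}
$$

The eigenvalues of the traceless part of $T_{ij}$ have modulus at most $|\nabla\Psi|^2/2$. Hence $F\le\pi s\langle|\nabla\Psi|^2\rangle+Cs$ on almost every circle of radius $s$. By (20),

$$
\bar n(r)\ge\frac{2F}{\pi}\,r-Cr^2. \tag{22}
$$

### 6.2. The two density bounds

We use twice the fact that a continuous nonnegative function is convex if it is convex on each interval where it is positive.

Let $\lambda=\sqrt{2\mu}$. By (21), $H''+\lambda^2H\ge0$. Thus $H/\sin\lambda r$ is a convex function of $t=-\cot\lambda r$ for $0<r<\pi/\lambda$. It is $o(|t|)$ as $t\to-\infty$, because $\bar n$ is bounded. It is therefore nondecreasing.

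In particular $H=O(r)$ near the origin. By (22), the limit of $H/\sin\lambda r$ at $r=0$ is at least $\sqrt{2F/\pi}/\lambda$. This proves the lower bound in (4).

For the upper bound, note that

$$
n_*''=4n_*(n_*-\mu),\qquad n_*(0)=0,\qquad n_*'(0)=\frac{2\mu^{3/2}}{\sqrt3}.
$$

Hence $H_*=\sqrt{rn_*}$ satisfies

$$
\frac{H_*''}{H_*}=\frac{n_*''}{2n_*}-\frac14\Big(\frac{n_*'}{n_*}-\frac1r\Big)^2\le2(n_*-\mu).
$$

Put $Y=H/H_*$. Together with (21), this gives

$$
(H_*^2Y')'\ge2H_*^2\,n_*\,Y(Y^2-1)\qquad\text{wherever }Y>0. \tag{23}
$$

So $(Y-1)_+$ is a convex function of $t=\int_1^r ds/H_*^2$. This variable covers the whole real line, since $H_*^2$ behaves as $r^2$ at zero and as $r$ at infinity. Also $Y$ is bounded, because $H=O(r)$ at zero and $\bar n$ is bounded.

A bounded convex function on the line is constant, and (23) excludes a positive constant. Thus $Y\le1$, which is the upper bound in (4).

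### 6.3. Maximal force and critical velocity

Divide (4) by $r$ and let $r\to0$. This gives $2F/\pi\le2\mu^{3/2}/\sqrt3$, which is (5). For a vortex in a flow, (8) turns (5) into

$$
12N^2v^2\le(1+v^2/2)^3. \tag{24}
$$

The ratio $v^2/(1+v^2/2)^3$ increases on $0<v<1$. At $v=0.31$ and $|N|=1$, the left side of (24) is $1.1532$ and the right side is below $1.1512$. A subsonic flow therefore has $v<0.31$. Using this on the right side of (24) gives $|N|v<0.31$.

Finally, we exhibit a weak solution with $F=\frac43\mu^{3/2}$. Let $P$ be the maximal real solution of the GPE, with $0\le P\le\sqrt\mu$, in the plane slit along the negative $x$-axis, with $P=0$ on the slit. It exists by monotone iteration.

A half of a black soliton, placed in any half-plane that avoids the slit and extended by zero, is a subsolution. Hence $P\ge\sqrt\mu\tanh(\sqrt\mu\,s)$, where $s$ is the distance to the slit. By maximality, $P$ is even in $y$ and nondecreasing in $x$. It therefore tends to $\sqrt\mu\tanh(\sqrt\mu|y|)$ as $x\to-\infty$, and to $\sqrt\mu$ exponentially away from the slit.

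Equations (6) and (7) hold as in Sec. 4.4, and every circle about the origin contains a zero. The flux of $T_{ij}$ through a large square tends to the soliton tension,

$$
F=\mu^2\int\frac{dy}{\cosh^4(\sqrt\mu\,y)}=\frac43\,\mu^{3/2}.
$$

This completes the proof. ∎

## 7. Conclusions and outlook

The cut found in [1] is a solution of the full nonlinear problem, and energy minimization at fixed point vorticity selects it. The non-analytic core persists at every force that the vortex can sustain. That force is bounded, so steady flow past a point-pinned vortex ends well below the speed of sound.

Three questions remain open.

1. *The critical velocity.* The threshold in Theorem 1 is not explicit, and $0.31$ is only an upper bound. The optimal constant in (5) lies between $4/3$ and $\pi/\sqrt3$.
2. *The constant $\kappa$.* It is determined by (16), but we have not evaluated it numerically.
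3. *Dynamics.* Our theorems concern steady states held by an external force. They do not establish the free oscillations proposed in [1], which require a time-dependent analysis of the momentum flux into the tip of the cut.

## Appendix. Proof of the Lemma

**Orthogonality.** For $\partial_xV$ we have $a=O(r^{-3})$ and $b=-\sin\phi/r$. For $w\in\mathcal X$, the quantities $a,\nabla a,\nabla b$ tend to zero at infinity and $b=O(r^{1/3})$. The boundary terms in Green's formula therefore vanish, and $(Lw,\partial_xV)=0$.

**The exterior problem.** Let $\zeta_R(r)=\zeta(r/R)$. On the whole plane, for $a$ even and $b$ odd in $y$, define

$$
\mathcal L_R(a,b)=\begin{pmatrix}-\tfrac12\Delta a+2a+\zeta_R\big[-\tfrac{f'}f\partial_ra+\nabla\phi\cdot\nabla b+2(f^2-1)a\big]\\[1mm] \nabla\cdot\big(\nabla b+\zeta_R[(f^2-1)\nabla b+2f^2a\nabla\phi]\big)\end{pmatrix}.
$$

Up to factors, this is (9) for $r>3R$. Without the $\zeta_R$ terms, the Calderón–Zygmund estimates make it an isomorphism

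$$
\{a\in W^{2,p},\ \nabla b\in W^{1,p}\}\ \longrightarrow\ L^p\times(L^p\cap\nabla\!\cdot L^p).
$$

The added terms have norm $O(1/R)$. For large $R$, $\mathcal L_R$ is thus an isomorphism for $p=2$, for $p=3$, and on the intersection of the two spaces.

Suppose that $Lw=0$ near infinity and that $(a,b)$ belongs there to one of the two spaces. Cut $(a,b)$ off to large $r$. Its image under $\mathcal L_R$ is smooth and compactly supported. The second component is odd, and so is the divergence of a compactly supported field. By uniqueness, $(a,b)$ belongs to both spaces.

**The energy space.** Since $b$ is odd, $\int b^2/r^2\le\int|\nabla b|^2$ on exterior regions. The symmetric part of $\mathcal H$ therefore consists of the $w\in H^1_{\rm loc}$ with $a\in H^1$ and $\nabla b\in L^2$ near infinity. Compactly supported functions are dense in it.

Up to a term on a circle, the exterior part of $Q$ is

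$$
\int f^2\big[\tfrac12|\nabla a|^2+\tfrac12|\nabla b|^2+2a\nabla\phi\cdot\nabla b+2f^2a^2\big],
$$

which is coercive at large $r$. So $Q$ is coercive up to a compact perturbation. By (N), its symmetric kernel is spanned by $\partial_xV$.

By the Fredholm alternative, $Lw=h$ has a solution in $\mathcal H$ for every compactly supported $h\in\mathcal Y$ orthogonal to $\partial_xV$. Local elliptic estimates and the exterior result place this solution in $\mathcal X$, once a multiple of $\partial_xV$ is subtracted to make $w(0)=0$. This is possible because $w(0)$ is real and $\partial_xV(0)=\alpha$.

**Surjectivity.** Given $h\in\mathcal Y$, cut off its exterior data, invert $\mathcal L_R$, and cut off the result. This leaves a compactly supported remainder. Choose $q$ so that the remainder minus $qh_0$ is orthogonal to $\partial_xV$, and apply the previous paragraph.

**Injectivity.** If $Lw+qh_0=0$, orthogonality gives $q=0$. The exterior result gives $w\in\mathcal H$, so $w$ is a multiple of $\partial_xV$. Since $w(0)=0$, it vanishes.

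The map is bounded and bijective, hence an isomorphism. ∎

## References

1. A. Klein, I. L. Aleiner and O. Agam, Ann. Phys. **346**, 195 (2014); arXiv:1403.6538.
2. D. J. Thouless and J. R. Anglin, Phys. Rev. Lett. **99**, 105301 (2007).
3. O. Agam and I. L. Aleiner, *Non-analytic vortex core and a nonlinear vortex flow in bosonic superfluids*, arXiv:1503.04687.
4. A. Klein, O. Agam and I. L. Aleiner, *Instability of Abrikosov lattice due to nonanalytic core reconstruction of vortices in bosonic superfluids*, arXiv:1608.02100.
5. A. J. Groszek, D. M. Paganin, K. Helmerson and T. P. Simula, *Motion of vortices in inhomogeneous Bose–Einstein condensates*, arXiv:1708.09202.
6. L. Radzihovsky, Phys. Rev. Lett. **115**, 247801 (2015).
7. O. R. Stockdale, M. T. Reeves and M. J. Davis, *Dynamical mechanisms of vortex pinning in superfluid thin films*, arXiv:2102.04712; I-K. Liu et al., *Vortex depinning in a two-dimensional superfluid*, arXiv:2311.06664.
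8. P. Mironescu, C. R. Acad. Sci. Paris Sér. I **323**, 593 (1996).
9. M. del Pino, P. Felmer and M. Kowalczyk, Int. Math. Res. Not. **2004**, no. 30, 1511.
10. N. I. Muskhelishvili, *Singular Integral Equations* (Noordhoff, 1953).
11. M. Gromov and R. Schoen, Publ. Math. IHÉS **76**, 165 (1992).
12. T. Iwaniec and J. Onninen, *Monotone Hopf-harmonics*, arXiv:1812.02811; G. J. Martin and C. Yao, *The Teichmüller problem for $L^p$-means of distortion*, arXiv:2107.07660.
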